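# Counting Arbitrary Subgraphs and Joins in a Fixed Number of Passes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many passes over a stream of $m$ edges are needed to estimate, in small space, the number $\#H$ of copies of a fixed graph $H$. Our algorithms use a number of passes that does not depend on $H$. Their space is the largest possible number of copies divided by the actual number. Let $\rho$ be the fractional edge-cover number of $H$ and $\alpha$ its independence number.

- Two passes over a turnstile stream suffice to $(1\pm\epsilon)$-approximate $\#H$ in space $\tilde O(m^{\rho}/(\epsilon^2\#H))$, and one pass does not. The algorithm extends to every join query, of any arity, with the AGM bound in place of $m^\rho$.
- In graphs of degeneracy $\lambda$, four passes and space $\tilde O(m^{\alpha}\lambda^{2\rho-2\alpha}/(\epsilon^3\#H))$ suffice for every $H$. This bound was known for cliques, with a number of passes proportional to the size of the clique.
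- For constant $\epsilon$, the second bound is optimal up to polylogarithmic factors whenever it is at most $m/\lambda$ and $H$ is a core of minimum degree at least two. Almost all graphs are such cores.

Special cases of the first two results answer both open questions of Fichtenberger and Peng [PODS 2022].

## 1 Introduction

Counting the copies of a small pattern in a large graph is a basic task in network analysis. It is also the case of join size estimation in which every relation is the edge set of one graph. We consider the problem when an $n$-vertex graph $G$ with $m$ edges arrives as a stream in adversarial order. In an *insertion-only* stream each edge appears once. In a *turnstile* stream edges may also be deleted, and $G$ is the graph that remains at the end.

The two resources are space and passes. For an arbitrary pattern $H$, the main known trade-offs are as follows. We omit the dependence on $\epsilon$.

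1. Kane et al. [KMSS12] use one pass and space $\tilde O(m^{|E(H)|}/(\#H)^2)$ when $H$ has minimum degree at least two.
2. Bera and Chakrabarti [BC17] use two passes and space $\tilde O(m^{\beta(H)}/\#H)$, where $\beta(H)$ is the integral edge-cover number.
3. Assadi, Kapralov and Khanna [AKK19] lower the exponent to the fractional edge-cover number $\rho$, with a number of passes that depends on $H$.
4. Fichtenberger and Peng [FP22] obtain space $\tilde O(m^\rho/\#H)$ in three turnstile passes, by simulating the query algorithm of [FGP20]. They ask whether two passes suffice.

The numerator $m^\rho$ is, up to a constant, the maximum number of copies of $H$ in a graph with $m$ edges [Alo81].

**Joins and hypergraphs.** For joins the corresponding maximum is the AGM bound [AGM08]. Given indexes on the relations, a join with $T$ answers can be sampled and approximately counted in time $\tilde O(\mathrm{AGM}/T)$ [DLT23, KHFH23]. These samplers fix one variable after another or repeatedly split a box of tuples. A direct simulation therefore takes a number of passes that grows with the query or with $\log n$. For simplices in $j$-uniform hypergraphs, Chakrabarti and Haris [CH22] reach space $\tilde O(m^{1+1/j}/T)$ in four passes.

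**Low degeneracy.** Bera and Seshadhri [BS20] count triangles in graphs of degeneracy $\lambda$ with six passes and space $\tilde O(m\lambda/\#K_3)$. They ask whether low degeneracy helps for arbitrary patterns. Building on [ERS20], Fichtenberger and Peng count $k$-cliques with $5k$ passes and space $\tilde O(m\lambda^{k-2}/\#K_k)$. Their second question is whether the number of passes can be made independent of $k$. Lüderssen, Neumann and Peng [LNP26b] count four-cycles with two passes and space $\tilde O(m\lambda/\sqrt{\#C_4})$. We know of no streaming algorithm that exploits degeneracy for general patterns.

### 1.1 Our results

As usual, the algorithm is given a threshold $L\ge1$. An *$(\epsilon,L)$-estimate* of a number $T$ is a value within $\epsilon\max\{T,L\}$ of $T$. It is a $(1\pm\epsilon)$-approximation whenever $T\ge L$. Throughout, $0<\epsilon<1$, and "with high probability" means with probability $1-O(n^{-2})$.

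**Theorem 1.** *Fix a join query. Given upper bounds on the sizes of its relations and a threshold $L\le\mathrm{AGM}$, a two-pass turnstile algorithm computes an $(\epsilon,L)$-estimate of the number $T$ of answers with high probability. It uses space*
$$\tilde O\!\left(\frac{\mathrm{AGM}}{\epsilon^2L}\right)$$
*and polylogarithmic time per update. If $T\ge L$, it also outputs an answer whose distribution is within total variation distance $O(n^{-2})$ of uniform.*

*In particular, for every fixed graph or hypergraph $H$ without isolated vertices, two passes and space $\tilde O(m^\rho/(\epsilon^2L))$ suffice to estimate $\#H$.*

This answers the first question of [FP22] and halves the number of passes in [CH22]. One pass is not enough, even for the path with three edges (Proposition 11).

For $1\le\lambda\le\sqrt{2m}$, define
$$F=F_H(m,\lambda)=(2m)^{\alpha}\,\lambda^{2\rho-2\alpha}.$$
Up to constant factors in the count and in the parameters, $F$ is the maximum number of copies of $H$ in a graph with $m$ edges and degeneracy $\lambda$ (Section 5.1).

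**Theorem 2.** *Fix a graph $H$ without isolated vertices. Suppose that $G$ has at most $m$ edges and degeneracy at most $\lambda$. Given $m$, $\lambda$ and $L\le F$, a four-pass turnstile algorithm computes an $(\epsilon,L)$-estimate of $\#H$ with high probability in space*
$$\tilde O\!\left(\frac{m^{\alpha}\lambda^{2\rho-2\alpha}}{\epsilon^3L}\right).$$
*If $\#H\ge L$, then with high probability it finds a copy of $H$ within the first two passes.*

The numerator interpolates between the two bounds of [FP22]. It is $\Theta(m^\rho)$ for $\lambda=\sqrt{2m}$, and it is $m\lambda^{k-2}$ for $H=K_k$, which answers their second question. For the odd cycle $C_{2j+1}$ it is $m^j\lambda$. Theorems 1 and 2 also hold for induced copies.

A graph is a *core* if every homomorphism from it to itself is an automorphism. Cliques, odd cycles and almost all graphs are cores [HN04]. A connected core with at least three vertices has minimum degree at least two.

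**Theorem 3.** *Let $H$ be a core with $k$ vertices, $\ell$ edges and minimum degree at least two, and let $1\le L\le2^{-k}F$. Consider insertion-only streams of graphs with at most $2\ell m$ edges and degeneracy at most $k\lambda$. Every $p$-pass algorithm that distinguishes $\#H=0$ from $\#H\ge L$ on these streams with probability $2/3$ needs*
$$\Omega\!\left(\frac1p\min\left\{\frac FL,\frac m\lambda\right\}\right)$$
*bits of space.*

For these patterns and constant $\epsilon$, Theorem 2 is therefore optimal up to polylogarithmic factors whenever $F/L\le m/\lambda$. If the degeneracy is bounded by a constant that is at least $k$, the constant-pass space complexity is $\tilde\Theta(\min\{m,m^{\alpha}/L\})$ for all $L\le 2^{-k}F$. Taking $\lambda=\sqrt{2m}$ shows that Theorem 1 is optimal for these patterns when $m^\rho/L\le\sqrt m$.

The notation $\tilde O$ hides factors $(\log n)^{O(k)}$, where $k$ is the number of vertices or variables of the pattern. In the three-pass algorithm of [FP22] the exponent of the logarithm is absolute.

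### 1.2 Our techniques

We do not simulate a query algorithm. Instead we guess a few bits of a hash of each vertex of a copy, and we show that the guess lets us read the whole copy off a small linear sketch.

Suppose that we guess $y_v$ bits for the pattern vertex $v$. We choose $y$ to be a maximal solution of a packing problem whose constraints are the degrees of the parts of the copy. Feasibility implies, by weak duality, that there are only about $m^\rho$ possible guesses. Maximality implies that every vertex of the copy belongs to a part that forms a majority among the edges consistent with the guess. Counters recover that part. Thus the first pass produces the copy without any adaptivity. The second pass verifies it and checks that it is counted for only one guess.

In a graph of degeneracy $\lambda$, we allow only $\log\lambda$ bits for the vertices outside a suitable independent set. This reduces the number of guesses, but some vertices are now known only up to a list. Degeneracy implies that few edges run between the lists, so the second pass can store them all. The total length of the lists is paid for by the saving in the number of guesses. The right independent set depends on a degeneracy ordering, which the algorithm does not know. We try all independent sets and use two more passes to correct for multiple counting.

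Several ingredients come from earlier work.

- Hashing each variable to its own range is the Shares or HyperCube scheme for parallel joins [AU10, BKS14], and Lemma 8 resembles its load analysis.
- Recovering a majority bit by bit is standard [CM05].
- Storing an induced subgraph in a second pass, and bounding it by degeneracy, is used in [LNP26b].
- Discarding parts that lie in too many copies is in the spirit of [ERS20, BS20].
- The correction for multiple counting is the Karp–Luby estimator [KL83].
- Theorem 3 follows the disjointness reductions of [BC17, ER18, BS20].

### 1.3 Other related work

For particular patterns with few copies, $m^\rho/\#H$ is not the best possible bound. Space $\tilde O(m/\sqrt{\#H})$ suffices for triangles in two passes [MVV16] and for four-cycles in three [LNP26a]. The four-cycle shows that Theorem 3 does not extend to all non-cores. One-pass sketches for general patterns in bounded-degree graphs are studied in [KKP18]. For constant degeneracy, the maximum number of copies of $H$ was determined in [Liu21].

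## 2 Preliminaries

**Joins.** A query consists of a set $X$ of $k$ variables and a family $\mathcal E$ of $\ell$ nonempty subsets of $X$ that covers $X$. A subset may occur more than once. An instance gives a relation $R_e\subseteq[n]^e$ for each $e\in\mathcal E$. We write $t_W$ for the restriction of a tuple $t$ to $W$.

An *answer* is a tuple $t\in[n]^X$ that has $t_e\in R_e$ for all $e$ and satisfies a fixed *side condition*. The side condition may be trivial. It may require that $t$ is injective, and it may require that certain tuples formed from entries of $t$ are absent from the relations. Let $T$ be the number of answers, and put $T^*=\max\{T,L\}$.

The algorithm knows bounds $N_e\ge\max\{1,|R_e|\}$. A *fractional edge cover* is a map $\psi:\mathcal E\to\mathbb R_{\ge0}$ with $\sum_{e\ni v}\psi(e)\ge1$ for all $v$. We set
$$\rho=\min_\psi\sum_e\psi(e),\qquad \mathrm{AGM}=\min_\psi\prod_eN_e^{\psi(e)}.$$
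For all reals $n_v\ge1$ and every fractional edge cover $\psi$,
$$\prod_{v\in X}n_v\le\prod_{e\in\mathcal E}\Big(\prod_{v\in e}n_v\Big)^{\psi(e)}.\tag{1}$$

**Graphs.** To count a graph $H=(X,\mathcal E)$ in $G$, let each $R_e$ contain both orientations of every edge of $G$, set $N_e=N:=2m$, and require injectivity. Then $\mathrm{AGM}=N^\rho$ and $T=|\mathrm{Aut}(H)|\cdot\#H$. Dividing an $(\epsilon,L)$-estimate of $T$ by $|\mathrm{Aut}(H)|$ gives one of $\#H$. Hypergraphs and induced copies are treated in the same way.

We write $\Gamma(x)$ for the neighborhood of a vertex $x$. A graph has *degeneracy* at most $\lambda$ if its vertices can be ordered so that each has at most $\lambda$ later neighbors. Any $j$ vertices then span at most $\lambda j$ edges.

**Streaming algorithms.** Each update inserts or deletes $O(1)$ tuples, and at the end every tuple has multiplicity zero or one. All parameters refer to the final instance. Counters are kept modulo a sufficiently large number that is polynomial in $n$, so the length of the stream is irrelevant. We assume that $n$ is a power of two and that $1/\epsilon$ and the $N_e$ are at most polynomial in $n$. We use two standard facts.

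**Lemma 4 (Chernoff bound).** *Let $Z$ be a sum of independent random variables with values in $[0,a]$. If $\mu\ge\mathbb EZ$ and $0<\delta\le1$, then $\Pr[|Z-\mathbb EZ|>\delta\mu]\le2\exp(-\delta^2\mu/(3a))$.*

**Lemma 5 (sparse recovery, cf. [MTZ03]).** *For every limit $z\ge1$, a deterministic one-pass turnstile algorithm with $O(z\log n)$ bits returns a set $Z\subseteq[n]^2$ if $|Z|\le z$, and reports an overflow otherwise.*

This algorithm stores $|Z|$ and the first $\lfloor z\rfloor$ power sums of the elements modulo a prime larger than $n^2$. Newton's identities then give the polynomial whose roots are the elements.

## 3 Partitioning the answers into cells

**Definition 6.** A *face* is a pair $f=(e,W)$ with $e\in\mathcal E$ and $\emptyset\ne W\subseteq e$. A variable *belongs* to $f$ if it is in $W$. There are at most $\phi:=\ell2^k$ faces. For an answer $t$ and a vector $y\in\mathbb N_0^X$, write $y(W)=\sum_{v\in W}y_v$ and
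$$d_f(t)=|\{r\in R_e:r_W=t_W\}|,\qquad c_f(y)=N_e/2^{y(W)}.$$

- The vector $y$ is a *shape* if $2^{y(e)}\le N_e$ for all $e$.
- It is a *packing for $t$* if $d_f(t)\le c_f(y)$ for all faces $f$.
- A face is *tight* for $t$ and $y$ if $d_f(t)>c_f(y)/2$.

There are $O(\log^kn)$ shapes.

**Lemma 7.** *Let $t$ be an answer.*

*(a) The zero vector is a packing for $t$. Every packing for $t$ is a shape. Every shape satisfies $2^{y(X)}\le\mathrm{AGM}$.*

*(b) If $y$ is a packing for $t$ and increasing $y_v$ by one gives a vector that is not, then $v$ belongs to a tight face.*

*Proof.* The first two claims in (a) follow from $d_f(t)\le N_e$ and $d_{(e,e)}(t)=1$. The third is (1) with $n_v=2^{y_v}$. For (b), increasing $y_v$ halves $c_f$ for the faces to which $v$ belongs and changes no other. One of these faces must therefore have $d_f(t)>c_f(y)/2$. ∎

**Example.** For graphs, the packing conditions are $2^{y_v}\deg(t_v)\le N$ for each vertex $v$ and $2^{y_u+y_v}\le N$ for each edge $uv$ of $H$. Ignore rounding and consider a triangle. If its three degrees are at most $\sqrt N$, we can take $2^{y_v}=\sqrt N$ everywhere, and all three edges are tight. A vertex of degree $D>\sqrt N$ can take at most $2^{y_v}=N/D$, and at that value the vertex is tight by itself.

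**Grids.** Fix the constant $b=\lceil\log_2(64\,\phi\,2^k)\rceil$. A *hash vector* $g=(g_v)_{v\in X}$ consists of independently chosen functions from $[n]$ to bit strings of length $\lceil\log_2\max_eN_e\rceil+b$. Each $g_v$ is uniform and pairwise independent, so $g$ takes $O(\log n)$ bits to store.

A hash vector $g$ and a shape $y$ form a *grid*. Its *cells* are the tuples $\sigma=(\sigma_v)_{v\in X}$ with $\sigma_v\in\{0,1\}^{y_v+b}$. A tuple $t\in[n]^X$ *lies in* $\sigma$ if $g_v(t_v)$ begins with $\sigma_v$ for every $v$. Each tuple lies in exactly one cell of the grid, and there are $2^{bk}2^{y(X)}$ cells.

For a face $f=(e,W)$, the *bucket* of a cell is
$$B_f(\sigma)=\{r\in R_e: g_v(r_v)\text{ begins with }\sigma_v\text{ for all }v\in W\}.$$
If an answer $t$ lies in $\sigma$, this bucket contains the $d_f(t)$ tuples that agree with $t$ on $W$. Let $\kappa_f(t)$ be the number of other tuples in it.

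**Lemma 8.** *Let $y$ be a packing for an answer $t$. With probability at least $3/4$ over $g$, every face satisfies $\kappa_f(t)\le c_f(y)/16$.*

*Proof.* Fix $f=(e,W)$. Classify the tuples $r\in R_e$ with $r_W\ne t_W$ by the set $U\subsetneq W$ on which they agree with $t$.

At most $N_e/2^{y(U)}$ tuples have a given $U$. For $U\neq\emptyset$ this is the packing condition for the face $(e,U)$, and for $U=\emptyset$ it is $|R_e|\le N_e$. Each such tuple falls into the bucket of $t$ with probability
$$\prod_{v\in W\setminus U}2^{-y_v-b}\le2^{-y(W\setminus U)-b}.$$
Summing over $U$ gives $\mathbb E\,\kappa_f(t)\le2^{k-b}c_f(y)\le c_f(y)/(64\phi)$. Markov's inequality and a union bound over the faces finish the proof. ∎

**Decoding.** Let $\mu_f(\sigma)\in[n]^W$ be the bitwise majority of the binary encodings of $r_W$ over all $r\in B_f(\sigma)$, with ties broken towards zero. It is computed in one turnstile pass from $O(\log n)$ counters: one for the size of the bucket and one for each bit position.

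**Lemma 9.** *Suppose that an answer $t$ lies in $\sigma$, that $f=(e,W)$ is tight, and that $\kappa_f(t)\le c_f(y)/16$. Then $\mu_f(\sigma)=t_W$.*

*Proof.* We have $d_f(t)>c_f(y)/2>\kappa_f(t)$. More than half of the bucket therefore agrees with $t_W$ in every bit. ∎

Both algorithms begin by drawing $R=\lceil(k+2)\log_2n\rceil$ independent hash vectors. From now on, "grid" means one of the $O(\log^{k+1}n)$ grids formed from these vectors. We fix an order on the grids and regard cells of different grids as distinct.

## 4 Subgraph counting and sampling

### 4.1 Homes and candidates

A grid $(g,y)$ *fits* an answer $t$ if three conditions hold:

1. $y$ is a packing for $t$;
2. every variable belongs to a tight face;
3. $\kappa_f(t)\le c_f(y)/16$ for every face $f$.

The *home* of $t$ is its cell in the first grid that fits it.

A *candidate* of a cell $\sigma$ is a tuple $t$ lying in $\sigma$ such that, for every variable $v$, the value $t_v$ is the $v$-entry of $\mu_f(\sigma)$ for some face $f$ to which $v$ belongs. A cell has at most $\phi^k$ candidates.

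**Lemma 10.** *With probability at least $1-n^{-2}$ over the hash vectors, every answer has a home. An answer is always a candidate of its home.*

*Proof.* Fix an answer $t$ and a coordinatewise maximal packing $y$ for it. One exists by Lemma 7(a), and it satisfies condition 2 by Lemma 7(b). This choice does not depend on the hash vectors. By Lemma 8, the probability that no grid of shape $y$ fits $t$ is at most $4^{-R}\le n^{-k-2}$. There are at most $n^k$ answers, which proves the first claim. The second follows from Lemma 9. ∎

### 4.2 The two-pass algorithm

Let $M$ be the total number of cells in all grids. By Lemma 7(a), $M=\tilde O(\mathrm{AGM})$.

> **Algorithm 1: counting answers**
>
> Draw $s=\lceil9\phi^kM\ln n/(\epsilon^2L)\rceil$ cells $\sigma_1,\dots,\sigma_s$ independently and uniformly from all $M$ cells.
>
> **Pass 1.** Compute $\mu_f(\sigma_i)$ for all $i$ and $f$. After the pass, list the candidates of each $\sigma_i$.
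>
> **Pass 2.** For each candidate $t$ and each face $f$, count $d_f(t)$ and, in every grid, the size of the $f$-bucket of the cell in which $t$ lies. Also count the tuples named in the side condition.
>
> **Output.** Let $Z_i$ be the number of candidates of $\sigma_i$ that are answers with home $\sigma_i$. Return $\frac Ms\sum_iZ_i$.

*Proof of Theorem 1.* The counters of the second pass determine whether a candidate is an answer, since $d_{(e,e)}(t)$ indicates whether $t_e\in R_e$. They also determine every $\kappa_f(t)$ in every grid, and hence the home of $t$. So the algorithm can compute $Z_i$.

Fix hash vectors for which every answer has a home. By Lemma 10, $Z_i$ is the number of all answers with home $\sigma_i$. The $Z_i$ are independent, lie in $[0,\phi^k]$, and have mean $T/M$. By Lemma 4 with $\mu=T^*$, the output differs from $T$ by more than $\epsilon T^*$ with probability at most
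$$2\exp\!\left(-\frac{\epsilon^2T^*s}{3M\phi^k}\right)\le2n^{-3}.$$

To sample, draw for each $i$ a uniform index $j\in[\phi^k]$. Trial $i$ returns the $j$-th answer with home $\sigma_i$, if there is one. Each trial returns each answer with probability exactly $1/(\phi^kM)$, so the first successful trial gives a uniform answer. If $T\ge L$, all trials fail with probability at most $n^{-9}$.

Each sampled cell needs polylogarithmically many counters, which gives the space bound. For the update time, note that a bucket is specified by a grid, a face $(e,W)$ and the restriction of a cell to $W$. A degree is specified by a face and a value $t_W$. We store each counter once, in a search tree under this key. An updated tuple matches at most one key of each kind for each grid and face, so an update takes polylogarithmic time. ∎

### 4.3 One pass is not enough

The following is a standard reduction, included for completeness.

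**Proposition 11.** *Let $H$ be the path with three edges, so that $\rho=\alpha=2$. Distinguishing $\#H=0$ from $\#H\ge m^2/9$ in one insertion-only pass requires $\Omega(m)$ bits, even when $G$ is a forest.*

*Proof.* We reduce from indexing, whose one-way randomized communication complexity is linear [KNR99]. Let $m=3a$. Alice holds $x\in\{0,1\}^a$. For each $j$ she inserts the edge $u_jv_j$ if $x_j=1$, and an edge on two new vertices otherwise. Bob holds $i$ and attaches $a$ new leaves to each of $u_i$ and $v_i$. The graph has $a^2$ copies of $H$ if $x_i=1$, and none otherwise. ∎

On these instances Theorem 1 uses polylogarithmic space.

## 5 Low-degeneracy subgraph counting

In this section $H=(X,\mathcal E)$ is a graph without isolated vertices, $N=2m$ and $1\le\lambda\le\sqrt N$. We fix a degeneracy ordering of $G$ for the analysis only.

### 5.1 The maximum number of copies

**Lemma 12.** *Let $I$ be an independent set of $H$. Call reals $(n_v)_{v\in X}$ feasible for $I$ if $n_v\ge1$ for all $v$, $n_un_v\le N$ for every edge $uv$, and $n_v\le\lambda$ for all $v\notin I$.*

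*(a) Feasible numbers satisfy $\prod_vn_v\le F$.*

*(b) Equality is attained for some maximum independent set $I$ and feasible numbers with $n_v\ge N/\lambda$ for all $v\in I$.*

*Proof.* Put $\theta=N/\lambda^2\ge1$, so that $F=\theta^\alpha\lambda^{2\rho}$.

(a) Let $n_v'=\max\{1,n_v/\theta\}$ for $v\in I$ and $n'_v=n_v$ otherwise. If an edge $uv$ has $u\in I$, then $n_u'n_v'=\max\{n_v,\,n_un_v/\theta\}\le\lambda^2$. The same bound holds for edges that avoid $I$. By (1), $\prod_vn'_v\le\lambda^{2\rho}$. Hence $\prod_vn_v\le\theta^{|I|}\lambda^{2\rho}\le F$.

(b) We use linear programming duality and the Nemhauser–Trotter theorem [NT75]. They give a map $\xi:X\to\{0,\frac12,1\}$ with $\xi_u+\xi_v\le1$ on edges and $\sum_v\xi_v=\rho$. They also give a maximum independent set $I$ that contains every $v$ with $\xi_v=1$ and no $v$ with $\xi_v=0$. Take $n_v=\theta\lambda^{2\xi_v}$ for $v\in I$ and $n_v=\lambda^{2\xi_v}$ otherwise. ∎

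The lemma explains the formula for $F$. Take the numbers from (b), replace each vertex $v$ of $H$ by a class of $\lfloor n_v\rfloor$ vertices, and join adjacent classes completely. This *blow-up* has at most $\ell N$ edges and at least $2^{-k}F$ copies of $H$. Listing the classes of $I$ first shows that its degeneracy is at most $k\lambda$.

Conversely, every $G$ has $T\le k!\,F$. To see this, fix an order on $X$ and take a uniformly random answer $t$ whose entries appear in that order in the degeneracy ordering. Let $\log_2n_v$ be the entropy of $t_v$ given the earlier entries. These numbers are feasible for the set of variables with no earlier neighbor. By the chain rule, their product is the number of such answers.

### 5.2 Exploring one cell

**Definition 13.** A *plan* $P$ consists of:

- a grid $(g,y)$;
- an independent set $I$ of $H$ such that $2^{y_v}\le\lambda$ for all $v\notin I$;
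- for each $v$ in $Q:=\{v\notin I:2^{y_v}>\lambda/2\}$, a neighbor $\pi(v)\in I$ of $v$ in $H$;
- for each $v\notin Q$, a face $f_v$ to which $v$ belongs.

The plan has $M_P=2^{bk}2^{y(X)}$ cells, and its *budget* is
$$\beta_P=\max\Big\{1,\ \max_{u\in I}\frac N{\lambda2^{y_u}}\Big\}.$$

Let $\Pi=O(\log^{k+1}n)$ be the number of plans. The next lemma says that a plan with a large budget has few cells.

**Lemma 14.** *Every plan satisfies $M_P\,\beta_P\le2^{bk}F$.*

*Proof.* The numbers $n_v=2^{y_v}$ are feasible for $I$. If $\beta_P>1$, let $u\in I$ attain the maximum and replace $n_u$ by $\beta_Pn_u=N/\lambda$. All neighbors of $u$ are outside $I$, so the numbers remain feasible. Apply Lemma 12(a). ∎

Set $K=\lceil4\Pi/\epsilon\rceil$.

> **Algorithm 2: Explore$(P,\sigma)$**, where $\sigma$ is a cell of $P$ and $\beta=\beta_P$
>
> **Pass 1.** For $v\notin Q$, compute the $v$-entry $a_v$ of $\mu_{f_v}(\sigma)$ and set $S_v=\{a_v\}$. For $v\in Q$, let $e=\{\pi(v),v\}$ and recover $B_{(e,e)}(\sigma)$ with limit $4\beta$. After the pass, set
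> $$S_v=\{r_v:r\in B_{(e,e)}(\sigma),\ r_{\pi(v)}=a_{\pi(v)}\}.$$
>
> **Pass 2.** For all distinct $v,w\in X$, recover with limit $9\beta$ the set of pairs in $S_v\times S_w$ that are edges of $G$.
>
> **Output.** Return all answers in $\prod_vS_v$ that lie in $\sigma$. Return nothing if a recovery overflowed or if there are more than $K$ such answers.

By Lemma 5, Explore uses $\tilde O(\beta_P)$ space. Its output need not be stored, because it can be enumerated from the recovered edges. Once the hash vectors are fixed, the output is a deterministic function of $P$, $\sigma$ and $G$.

A cell $\sigma$ of a plan *serves* an answer $t$ that lies in it if:

1. no recovery overflows;
2. $a_v=t_v$ for every $v\notin Q$;
3. for every $v\in Q$, the vertex $t_v$ is the only later neighbor of $t_{\pi(v)}$ whose $g_v$-value begins with $\sigma_v$.

Since $\pi(v)\notin Q$, conditions 2 and 3 determine $t$. So **each cell of a plan serves at most one answer**. Moreover, if $\sigma$ serves $t$ and at most $K$ answers lie in $\sigma$, then Explore returns $t$.

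**Lemma 15.** *With probability at least $1-n^{-2}$ over the hash vectors, every answer is served by a cell of some plan.*

*Proof.* Fix an answer $t$. We first choose every part of the plan except the hash vector.

Go through the variables in the order in which their values appear in the degeneracy ordering. Add $v$ to $I$ unless it already has a neighbor in $I$. In that case call one such neighbor $\pi(v)$. Then $t_v$ is a later neighbor of $t_{\pi(v)}$.

Let $y$ be maximal among the packings for $t$ that satisfy $2^{y_v}\le\lambda$ for all $v\notin I$. This determines $Q$. For $v\notin Q$, increasing $y_v$ by one respects these extra constraints. By Lemma 7(b), $v$ therefore belongs to a tight face, which we take as $f_v$. Write $\beta$ for the resulting budget.

Now draw $g$ and let $\sigma$ be the cell of $t$. For $v\in Q$ define
$$S_v^*=\{x\in\Gamma(t_{\pi(v)}):g_v(x)\text{ begins with }\sigma_v\}.$$
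Each neighbor of $t_{\pi(v)}$ other than $t_v$ is in $S_v^*$ with probability $2^{-y_v-b}<2^{1-b}/\lambda$. Consider three events.

*(i) Every face has $\kappa_f(t)\le c_f(y)/16$.* This fails with probability at most $1/4$ by Lemma 8.

*(ii) Condition 3 holds.* Each $t_{\pi(v)}$ has at most $\lambda$ later neighbors. So this fails with probability at most $k\,2^{1-b}\le1/32$.

*(iii) For all distinct $v,w\in Q$, at most $\beta$ pairs in $(S^*_v\setminus\{t_v\})\times(S^*_w\setminus\{t_w\})$ are edges.* Since $y$ is a packing, every $u\in I$ has
$$\deg(t_u)\le N/2^{y_u}\le\lambda\beta.$$
The set $\Gamma(t_{\pi(v)})\cup\Gamma(t_{\pi(w)})$ thus has at most $2\lambda\beta$ vertices, and by degeneracy it spans at most $4\lambda^2\beta$ ordered edges. As $g_v$ and $g_w$ are independent, each of these is counted with probability at most $4^{1-b}/\lambda^2$. The expected count is at most $16\cdot4^{-b}\beta$. By Markov's inequality, (iii) fails with probability at most $16k^24^{-b}\le1/32$.

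With probability at least $1/2$ all three events hold, and we claim that $\sigma$ then serves $t$. Condition 3 is (ii), and condition 2 follows from (i) and Lemma 9. It remains to exclude overflows.

For $v\in Q$ and $e=\{\pi(v),v\}$, event (i) bounds the size of the recovered bucket by
$$2c_{(e,e)}(y)=\frac{2N}{2^{y_{\pi(v)}+y_v}}\le\frac{4N}{\lambda2^{y_{\pi(v)}}}\le4\beta.$$
So the first pass does not overflow, $S_v=S_v^*$, and every list has at most $4\beta$ elements.

In the second pass, if $v$ or $w$ is outside $Q$, then $|S_v\times S_w|\le4\beta$. If both are in $Q$, at most $8\beta$ pairs have first entry $t_v$ or second entry $t_w$. By (iii), at most $\beta$ further pairs are edges. This proves the claim.

All $R$ hash vectors fail for $t$ with probability at most $2^{-R}\le n^{-k-2}$. A union bound over the answers completes the proof. ∎

### 5.3 The four-pass algorithm

Call a plan *retained* if
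$$\beta_P\le\beta^*:=\frac{4\Pi\,2^{bk}F}{\epsilon L}.$$
For a retained plan $P$, let $A_P$ be the set of answers that Explore returns over all cells of $P$. Let $T'$ be the size of the union of these sets.

**Lemma 16.** *If every answer is served, then $T-\epsilon T^*/2\le T'\le T$.*

*Proof.* An answer outside the union is served either in a plan that is not retained, or by a cell in which more than $K$ answers lie.

By Lemma 14, a plan that is not retained has fewer than $\epsilon L/(4\Pi)$ cells. In any plan, at most $T/K\le\epsilon T/(4\Pi)$ cells contain more than $K$ answers. Each cell serves at most one answer. Summing over the $\Pi$ plans, at most $\epsilon L/4+\epsilon T/4$ answers are lost. ∎

Fix an order on the retained plans. The *owner* of an answer in the union is the first plan $P$ for which $A_P$ contains it.

> **Algorithm 3: counting in degenerate graphs**
>
> Set $q=144K\ln n/(\epsilon^2L)$ and $z=\lceil576\,\Pi\ln n/\epsilon^2\rceil$.
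>
> **Passes 1 and 2.** For each retained plan $P$, run Explore on $s_P=\lceil qM_P\rceil$ independent uniform cells of $P$. Each returned answer $t$ gives a *report* $(P,t)$ of weight $M_P/s_P$. Let $W$ be the total weight. If $W=0$, return $0$. Otherwise draw $z$ reports independently, with probability proportional to weight.
>
> **Passes 3 and 4.** For each drawn report $(P,t)$ and each retained plan $P'$, run Explore on the cell of $P'$ in which $t$ lies. This determines the owner of $t$.
>
> **Output.** Return $W$ times the fraction of drawn reports $(P,t)$ for which $P$ owns $t$.

*Proof of Theorem 2.* Fix hash vectors for which the conclusion of Lemma 15 holds. Let $W_0$ be the total weight of all reports $(P,t)$ for which $P$ owns $t$.

Both $W$ and $W_0$ are sums of independent variables in $[0,K/q]$, one for each sampled cell. Their means satisfy
$$\mathbb EW_0=T',\qquad\mathbb EW=\sum_P|A_P|\le\Pi T.$$
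Apply Lemma 4 to $W_0$ with $\mu=T^*$ and $\delta=\epsilon/4$, and to $W$ with $\mu=\Pi T^*$ and $\delta=1$. With probability at least $1-4n^{-3}$,
$$|W_0-T'|\le\epsilon T^*/4\qquad\text{and}\qquad W\le2\Pi T^*.\tag{2}$$

Condition on reports that satisfy (2). If $W=0$, the output equals $W_0$. Otherwise it is a sum of $z$ independent variables in $[0,W/z]$ with total mean $W_0\le2T^*$. By Lemma 4 with $\mu=2T^*$ and $\delta=\epsilon/8$, it differs from $W_0$ by more than $\epsilon T^*/4$ with probability at most
$$2\exp\!\left(-\frac{\epsilon^2z}{192\,\Pi}\right)\le2n^{-3}.$$
Together with (2) and Lemma 16, this bounds the total error by $\epsilon T^*$.

If $T\ge L$, then (2) and Lemma 16 give $W_0\ge T/4>0$. So a copy has been found after two passes.

By Lemma 14, the first two passes use space
$$\sum_{P\text{ retained}}(qM_P+1)\cdot\tilde O(\beta_P)\le\tilde O(qF+\beta^*)=\tilde O\!\left(\frac F{\epsilon^3L}\right).$$
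The last two passes use space $z\Pi\cdot\tilde O(\beta^*)$, which obeys the same bound. ∎

### 5.4 The lower bound

*Proof of Theorem 3.* Take $I$ and $(n_v)$ from Lemma 12(b). Choose $v\in I$ and two edges $e_1,e_2$ of $H$ at $v$. Let
$$a=\big\lfloor\min\{2^{-k}F/L,\ N/\lambda\}\big\rfloor,$$
so that $1\le a\le n_v$. Form the blow-up of Section 5.1, but let the class of $v$ consist of $a$ blocks of $\lfloor n_v/a\rfloor$ vertices each.

Alice and Bob hold sets $A,B\subseteq[a]$. Alice inserts the edges corresponding to $e_1$ at the blocks in $A$. Bob inserts the edges corresponding to $e_2$ at the blocks in $B$. Alice also inserts all edges of the blow-up that correspond to the other edges of $H$. The resulting graph has at most $2\ell m$ edges and degeneracy at most $k\lambda$.

If $A\cap B\ne\emptyset$, the graph has at least
$$\lfloor n_v/a\rfloor\prod_{u\ne v}\lfloor n_u\rfloor\ge2^{-k}F/a\ge L$$
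copies of $H$.

Conversely, take any embedding of $H$ into the graph and map each vertex to its class. The composition is a homomorphism from $H$ to itself, and hence an automorphism. The copy therefore has exactly one vertex in each class and uses an edge corresponding to each edge of $H$. Its vertex in the class of $v$ lies in a block of $A\cap B$. So there are no copies if $A$ and $B$ are disjoint.

A $p$-pass algorithm with $S$ bits of memory thus decides disjointness on $[a]$ with $O(pS)$ bits of communication. Disjointness requires $\Omega(a)$ bits [KS92], which proves the theorem. ∎

## 6 Conclusion

The space bound $\tilde O(\mathrm{AGM}/T)$ can be reached in two passes for every join, and two passes are necessary in general. In graphs of degeneracy $\lambda$, four passes reach $\tilde O(m^\alpha\lambda^{2\rho-2\alpha}/\#H)$ for every pattern. For almost all patterns, no constant number of passes does substantially better whenever this bound is at most $m/\lambda$.

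We leave two questions open. Passes three and four of Theorem 2 serve only to correct for multiple counting. Are they needed for general patterns in turnstile streams? And what is the optimal space in degenerate graphs for patterns that are not cores?
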